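\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\ensuremath{\Bbbk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand\dgal[1]{\left\{\!\!\left\{#1\right\}\!\!\right\}}

\begin{document}

\title{Double quasi-Poisson brackets : fusion through a third idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that double quasi-Poisson brackets and their multiplicative moment maps can be fused, a theorem due to Van den Bergh for differential brackets and to Fairon in general. The two idempotents to be fused are joined to a new one by invertible arrows $x_1,x_2$. The fusion algebra is a corner of the resulting algebra, and the whole fusion term comes from the single relation $\dgal{x_1,x_2}=-\frac12 x_1\otimes x_2$. The case analysis of the original proof is then replaced by a one-line computation.
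\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $\kk$ be a field of characteristic $0$, over which all tensor products are taken. Let $A$ be an associative $\kk$-algebra whose unit is a sum $1=e_1+\ldots+e_N$ of orthogonal idempotents, and put $B=\oplus_s\kk e_s$. We abbreviate an element of $A\otimes A$ as $d=d'\otimes d''$ and set $d^\circ=d''\otimes d'$. The outer and inner bimodule structures on $A\otimes A$ are $a\,d\,b=ad'\otimes d''b$ and $a\ast d\ast b=d'b\otimes ad''$. In the terminology of Van den Bergh \cite{VdB}, a ($B$-linear) \emph{double bracket} is a bilinear map $\dgal{-,-}:A\times A\to A\otimes A$ that vanishes when an argument lies in $B$, and obeys
\begin{equation} \label{Eq:rules}
\dgal{a,b}=-\dgal{b,a}^\circ,\qquad \dgal{a,bc}=\dgal{a,b}c+b\dgal{a,c},\qquad \dgal{bc,a}=\dgal{b,a}\ast c+b\ast\dgal{c,a}.
\end{equation}
(The last rule follows from the first two.) With $\tau(a_1\otimes a_2\otimes a_3)=a_3\otimes a_1\otimes a_2$, the role of the Jacobiator is played by
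\begin{equation} \label{Eq:Trip}
\dgal{a,b,c}=\dgal{a,\dgal{b,c}'}\otimes\dgal{b,c}''+\tau\big(\dgal{b,\dgal{c,a}'}\otimes\dgal{c,a}''\big)+\tau^2\big(\dgal{c,\dgal{a,b}'}\otimes\dgal{a,b}''\big).
\end{equation}

To any derivation $\delta:A\to A\otimes A$ for the outer structure, we attach the trilinear map
\begin{equation} \label{Eq:T}
T_\delta(a,b,c)=\delta(c)'\delta(a)''\otimes\delta(a)'\delta(b)''\otimes\delta(b)'\delta(c)''.
\end{equation}
The \emph{gauge elements} are the derivations $E_s(a)=ae_s\otimes e_s-e_s\otimes e_sa$, and a double bracket is \emph{quasi-Poisson} when
\begin{equation} \label{Eq:qP}
\dgal{-,-,-}=\frac14\sum_{s=1}^N T_{E_s}\,.
\end{equation}
This is the condition of \cite[\S 5.1]{VdB}; multiplying out $T_{E_s}$ gives its eight-term form \cite[(1.6)]{F1}. A \emph{multiplicative moment map} for such a bracket is an invertible element $\Phi=\sum_s\Phi_s$, $\Phi_s\in e_sAe_s$, with
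\begin{equation} \label{Eq:Phi}
\dgal{\Phi_s,a}=\frac12\big(ae_s\otimes\Phi_s-e_s\otimes\Phi_sa+a\Phi_s\otimes e_s-\Phi_s\otimes e_sa\big)
\end{equation}
for all $a$ and $s$. In its presence, $A$ is called a \emph{quasi-Hamiltonian algebra}.

Basic examples, such as those attached to quivers \cite{VdB} and to surfaces \cite{MT}, can be assembled from small pieces by identifying idempotents. This operation is the noncommutative form of the fusion of Alekseev, Kosmann-Schwarzbach and Meinrenken \cite{AKSM}, and it rests on the following theorem of Fairon \cite{F1}.

\begin{thm} \label{ThmIntro}
\emph{(cf. Theorems \ref{ThmBr} and \ref{ThmMom})} Any double quasi-Poisson bracket on $A$ gives rise to one on the algebra $A^f$ in which $e_1$ and $e_2$ are identified. On $\oplus_{s,t\geq3}\,e_sA^fe_t$, the new bracket is the one induced from $A$. If $A$ is quasi-Hamiltonian, so is $A^f$.
\end{thm}

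Van den Bergh obtained this result for brackets defined by a noncommutative bivector, using his Schouten--Nijenhuis bracket, and he expected the hypothesis to be superfluous \cite[\S 5.3]{VdB}. Fairon's proof of the general case sorts the generators of $A^f$ into four types and tabulates the fusion term on the sixteen pairs of types. It then checks in twenty cases that the cross terms between the induced bracket and the fusion term drop out of \eqref{Eq:Trip}. The remaining terms are treated with Van den Bergh's Schouten--Nijenhuis computation, and the moment map needs a further check on each type \cite[\S 2.3--2.5, Appendices A and B]{F1}. The theorem has since been used in \cite{F2,AF}, and we know of no other proof in this generality.

Our aim is to give a proof in which there are no cross terms to compute. The algebra $A^f$ is normally built with an invertible arrow between $e_1$ and $e_2$. We use instead a \emph{new} idempotent $e_0$, with invertible arrows $x_1,x_2$ from $e_0$ to $e_1,e_2$. On the algebra $C$ obtained in this way, we keep the bracket of $A$ and set
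\begin{equation} \label{Eq:Idea}
\dgal{A,x_s}=0,\qquad \dgal{x_s,x_s}=0,\qquad \dgal{x_1,x_2}=-\frac12\,x_1\otimes x_2\,.
\end{equation}
Since $A$ and the arrows do not interact, the Jacobiator of $C$ can be read off at once. The fusion algebra, with exactly the bracket of \cite{VdB,F1}, is the corner of $C$ away from $e_1$ and $e_2$. On this corner, the contributions of $A$ and of the arrows at $e_1$ and $e_2$ cancel, and what is left is \eqref{Eq:qP}. The only outside result that we use is the elementary fact that \eqref{Eq:Trip} is a derivation in its last argument.

The ingredients have precedents. Brackets on free products and on corners are in \cite[\S 2.5]{VdB}. The last relation in \eqref{Eq:Idea} is the familiar bracket of two arrows with a common tail, see \cite[Theorem 6.7.1]{VdB} and \cite[Theorem 3.3]{F1}, or \cite{AOS} for surfaces with marked points. The idea that fusion amounts to gluing on a fixed piece comes from geometry. Li-Bland and \v{S}evera treat fusion as a form of reduction \cite{LBS}, and Safronov describes it using the pair of pants \cite{S}. Bozec, Calaque and Scherotzke carry the latter description over to smooth quasi-bisymplectic algebras \cite{BCS}. Our contribution is the observation that passing through $C$ proves the theorem for arbitrary double brackets.

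\medskip

Section \ref{fusion} contains the precise statements and their proofs. In Section \ref{appli}, we deduce a closed formula for the fusion term.

\section{Fusion of quasi-Hamiltonian algebras} \label{fusion}

Throughout, $N\geq2$ and $A$ carries a $B$-linear double bracket $\dgal{-,-}$.

\subsection{Preliminary results} \label{ss:prelim}

\subsubsection{Double derivations and brackets}
Let $D_{A/B}$ be the space of \emph{double derivations}, that is, derivations $A\to A\otimes A$ for the outer structure which vanish on $B$. It is an $A$-bimodule for
\begin{equation} \label{Eq:bimod}
(b\,\delta\,c)(a)=\delta(a)'c\otimes b\,\delta(a)''.
\end{equation}
Put $H_a=\dgal{a,-}\in D_{A/B}$. The last rule in \eqref{Eq:rules} says that $H:A\to D_{A/B}$ is a derivation, and \eqref{Eq:Phi} reads
\begin{equation} \label{Eq:PhiH}
2H_{\Phi_s}=\Phi_sE_s+E_s\Phi_s\,.
\end{equation}
Two double derivations $\delta_1,\delta_2$ define a map
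\begin{equation} \label{Eq:biv}
\dgal{b,c}_{\delta_1\delta_2}=\delta_2(c)'\delta_1(b)''\otimes\delta_1(b)'\delta_2(c)''-\delta_1(c)'\delta_2(b)''\otimes\delta_2(b)'\delta_1(c)''.
\end{equation}
It is a double bracket, since it is visibly antisymmetric and
\begin{equation} \label{Eq:bivH}
\dgal{b,-}_{\delta_1\delta_2}=\delta_1(b)'\,\delta_2\,\delta_1(b)''-\delta_2(b)'\,\delta_1\,\delta_2(b)''\ \in D_{A/B}\,.
\end{equation}

A \emph{triple bracket} is a trilinear map $P:A^{\times3}\to A^{\otimes3}$ such that $P(a,b,c)=\tau P(b,c,a)$, and such that each $P(a,b,-)$ is a derivation for the outer structure which vanishes on $B$. It is clear from \eqref{Eq:T} that $T_\delta$ is a triple bracket for $\delta\in D_{A/B}$. For any double bracket, \eqref{Eq:Trip} is a triple bracket \cite[Proposition 2.3.1]{VdB}.

\subsubsection{Fusion algebras} \label{ss:fusalg}
We recall the definitions from \cite[\S 2.5, \S 5.3]{VdB} and \cite[\S 2.1]{F1}. Let $\bar A$ be obtained from $A$ by adjoining $e_{12},e_{21}$ subject to $e_{st}e_{uv}=\delta_{tu}e_{sv}$, where $e_{11}=e_1$ and $e_{22}=e_2$. Set $\mu=e_3+\ldots+e_N$ and $\epsilon=e_1+\mu$. The \emph{fusion algebra} is $A^f=\epsilon\bar A\epsilon$, viewed over $B^f=\oplus_{s\neq2}\kk e_s$.

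The double bracket and the gauge elements of $A$ extend uniquely to $\bar A$ if we require them to vanish on $e_{12}$ and $e_{21}$. (Uniqueness is clear, and existence is reproved in Lemma \ref{LemCorner}.) Restricting to $A^f$, we get the \emph{induced} double bracket $\dgal{-,-}_{ind}$, as well as the double derivations
\[
\Tr(E_s)=e_{1s}E_se_{s1}\in D_{A^f/B^f}\,,\qquad s=1,2.
\]

\subsection{Main theorems} \label{ss:main}

The following statements are \cite[Theorems 2.14 and 2.15]{F1}, supplemented by the assertion about $\mu A^f\mu$ from \cite[Theorem 1.1]{F1}.

\begin{thm} \label{ThmBr}
If $\dgal{-,-}$ is quasi-Poisson, then
\begin{equation} \label{Eq:fused}
\dgal{-,-}^f=\dgal{-,-}_{ind}-\frac12\dgal{-,-}_{\Tr(E_1)\Tr(E_2)}
\end{equation}
is a $B^f$-linear double quasi-Poisson bracket on $A^f$. It agrees with $\dgal{-,-}_{ind}$ on $\mu A^f\mu$.
\end{thm}

\begin{thm} \label{ThmMom}
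If moreover $\Phi$ is a multiplicative moment map for $\dgal{-,-}$, then
\[
\Phi^f=\Phi_1\,e_{12}\Phi_2e_{21}+\sum_{s\geq3}\Phi_s
\]
is a multiplicative moment map for $\dgal{-,-}^f$.
\end{thm}

\subsection{Preparation for the proofs} \label{ss:prep}

\subsubsection{A third idempotent}
Form the product algebra $\kk e_0\times A$, with unit $e_0+e_1+\ldots+e_N$. Let $C$ be obtained from it by adjoining $x_1,x_2,y_1,y_2$ subject to
\begin{equation} \label{Eq:C}
x_s=e_0x_se_s,\qquad y_s=e_sy_se_0,\qquad x_sy_s=e_0,\qquad y_sx_s=e_s\qquad(s=1,2).
\end{equation}
We omit the natural map $A\to C$ from the notation. All derivations and brackets on $C$ are required to vanish on $R=\oplus_{s=0}^N\kk e_s$. By a \emph{generator} of $C$, we mean $x_1$, $x_2$ or an element of $A$.

\begin{lem} \label{LemExt}
Let $M$ be a $C$-bimodule, $d:A\to M$ a derivation vanishing on $B$, and $m_s\in e_0Me_s$ for $s=1,2$. Then $d$ has a unique extension to a derivation $C\to M$ with $d(x_s)=m_s$.
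\end{lem}
\begin{proof}
The relations \eqref{Eq:C} force $d(y_s)=-y_sm_sy_s$, whence uniqueness. In the square-zero extension $C\oplus M$, the elements $e_0$, $a+d(a)$, $x_s+m_s$ and $y_s-y_sm_sy_s$ satisfy the defining relations of $C$. The second component of the resulting homomorphism $C\to C\oplus M$ is the required derivation.
\end{proof}

Applying uniqueness to one argument at a time, we see that double and triple brackets on $C$ are determined by their values on generators.

We extend each $E_s$ to $C$ by $E_s(x_1)=E_s(x_2)=0$, and we define $G_1,G_2\in D_{C/R}$ by
\begin{equation} \label{Eq:G}
G_s(A)=0,\qquad G_s(x_t)=-\delta_{st}\,e_0\otimes x_s\,.
\end{equation}
Note that $G_s=e_0G_se_0$. The gauge elements of $C$ itself are denoted $F_s(c)=ce_s\otimes e_s-e_s\otimes e_sc$, for $0\leq s\leq N$. Finally, we introduce the corner
\[
C^f=\eta C\eta,\qquad \eta=e_0+\mu\,.
\]
Its gauge elements are the restrictions of $F_0,F_3,\ldots,F_N$.

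\begin{lem} \label{LemGauge}
On $C$, we have $F_0=G_1+G_2$, and $F_s=E_s$ for $s\geq3$. For $s=1,2$ and $c\in C^f$, we have
\begin{equation} \label{Eq:EG}
E_s(c)=(y_sG_sx_s)(c),\qquad (x_sE_sy_s)(c)=G_s(c)\,.
\end{equation}
\end{lem}
\begin{proof}
The first two identities are clear on generators. For $s=1,2$, the double derivations $F_s$ and $E_s-y_sG_sx_s$ both restrict to $E_s$ on $A$, and both send $x_t$ to $\delta_{st}\,x_s\otimes e_s$. Hence they are equal. Now $F_s$ vanishes on $C^f$ because $e_s\eta=\eta e_s=0$. This gives the first identity in \eqref{Eq:EG}, and the second follows from $x_sy_s=e_0$.
\end{proof}

\subsubsection{The double bracket on $C$}
We first extend the bracket of $A$ by zero, as in \cite[\S 2.5]{VdB}. For $a\in A$, let $H^0_a\in D_{C/R}$ be the extension of $\dgal{a,-}$ that kills $x_1$ and $x_2$. By uniqueness in Lemma \ref{LemExt}, $a\mapsto H^0_a$ is a derivation vanishing on $B$. The same lemma extends it to a derivation $H^0:C\to D_{C/R}$ with $H^0_{x_s}=0$. The maps $(c,d)\mapsto H^0_c(d)$ and $(c,d)\mapsto-H^0_d(c)^\circ$ obey both Leibniz rules in \eqref{Eq:rules} and agree on generators, so they coincide. Thus $\dgal{c,d}^0=H^0_c(d)$ is a double bracket on $C$. We now set
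\begin{equation} \label{Eq:brC}
\dgal{-,-}^C=\dgal{-,-}^0-\frac12\dgal{-,-}_{G_1G_2}\,,
\end{equation}
and from here on we write $H_c=\dgal{c,-}^C$. By \eqref{Eq:bivH} and \eqref{Eq:G},
\begin{equation} \label{Eq:H}
H_a=H_a^0\quad(a\in A),\qquad H_{x_1}=\frac12\,G_2x_1,\qquad H_{x_2}=-\frac12\,G_1x_2\,.
\end{equation}
In other words, $\dgal{-,-}^C$ extends the bracket of $A$ and satisfies \eqref{Eq:Idea}. By the Leibniz rules, any double bracket on $C$ restricts to the corner cut out by an idempotent of $R$, in particular to $C^f$.

\subsubsection{The fusion algebra as a corner}

\begin{lem} \label{LemCorner}
There is an algebra isomorphism $\theta:A^f\to C^f$ which carries $\dgal{-,-}^f$ to $\dgal{-,-}^C$ and $\Tr(E_s)$ to $G_s$ for $s=1,2$. It fixes $\mu A^f\mu=\mu C\mu$ pointwise, and it satisfies $\theta(e_1)=e_0$ and $\theta(e_{1s}ae_{s1})=x_say_s$ for $a\in A$, $s=1,2$.
\end{lem}
\begin{proof}
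Let $\iota:\bar A\to(1-e_0)C(1-e_0)$ be the homomorphism given by $a\mapsto a$ and $e_{st}\mapsto y_sx_t$. It is onto, because in a nonzero word of this corner the new letters can only occur in pairs $y_sx_t$. The assignment
\[
a\mapsto\begin{pmatrix}0&0\\0&a\end{pmatrix},\quad
e_0\mapsto\begin{pmatrix}e_1&0\\0&0\end{pmatrix},\quad
x_s\mapsto\begin{pmatrix}0&e_{1s}\\0&0\end{pmatrix},\quad
y_s\mapsto\begin{pmatrix}0&0\\e_{s1}&0\end{pmatrix}
\]
respects \eqref{Eq:C}, so it defines a non-unital homomorphism $C\to\Mat_2(\bar A)$. This sends $\iota(c)$ to $\operatorname{diag}(0,c)$, hence $\iota$ is injective. We use $\iota$ to identify $\bar A$ with $(1-e_0)C(1-e_0)$, so that $A^f=\epsilon C\epsilon$. As $\dgal{-,-}^0$ and $E_s$ vanish on $y_1x_2$ and $y_2x_1$, their restrictions to $\bar A$ are the extensions of \S\ref{ss:fusalg}.

Put $x=x_1+\mu$ and $y=y_1+\mu$. Then $yx=\epsilon$ and $xy=\eta$, so $\theta(c)=xcy$ is an isomorphism $\epsilon C\epsilon\to\eta C\eta$. The stated values of $\theta$ follow from $xe_{1s}=x_s$ and $e_{s1}y=y_s$. Since $\dgal{-,-}^0$ and $E_s$ vanish on $x$ and $y$, we have for $c,d\in A^f$
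\begin{align*}
\dgal{\theta(c),\theta(d)}^0&=x\dgal{c,d}_{ind}'\,y\otimes x\dgal{c,d}_{ind}''\,y=(\theta\otimes\theta)\dgal{c,d}_{ind}\,,\\
G_s(\theta(c))=(x_sE_sy_s)(xcy)&=xE_s(c)'y_s\otimes x_sE_s(c)''y=(\theta\otimes\theta)\big(\Tr(E_s)(c)\big)\,,
\end{align*}
where the second line starts with \eqref{Eq:EG}. So $\theta$ carries each of the two terms of \eqref{Eq:fused} to the corresponding term of \eqref{Eq:brC}.
\end{proof}

\subsection{Fusion for the double quasi-Poisson bracket} \label{ss:pf1}

We prove Theorem \ref{ThmBr}, working in $C^f$ by Lemma \ref{LemCorner}. We claim that on the whole of $C$,
\begin{equation} \label{Eq:Key}
4\dgal{-,-,-}^C=T_{F_0}+\sum_{s=1}^NT_{E_s}-T_{G_1}-T_{G_2}\,.
\end{equation}
Both sides are triple brackets, so we only need to compare them on generators. These are of two kinds: the elements of $A$, which are killed by $F_0,G_1,G_2$, and the arrows $x_1,x_2$, which are killed by all the $E_s$.

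On three elements of $A$, \eqref{Eq:Key} is the hypothesis \eqref{Eq:qP}.

If both kinds occur, every term on the right vanishes. So does every term $\dgal{u,\dgal{v,w}'}\otimes\dgal{v,w}''$ on the left, by \eqref{Eq:Idea}. Indeed, either $v,w$ are of different kinds and their bracket is zero, or $\dgal{v,w}'$ is of the same kind as $v,w$ and its bracket with $u$ is zero.

For three arrows, cyclic symmetry leaves the triples $(x_s,x_s,x_s)$ and $(x_s,x_s,x_t)$ with $t\neq s$. On the first, both sides vanish, since $\dgal{x_s,x_s}^C=0$ and $F_0(x_s)=G_s(x_s)$. On the second, $T_{G_1}$ and $T_{G_2}$ vanish. Write $\dgal{x_s,x_t}^C=\lambda\,x_s\otimes x_t$ with $\lambda=\pm\frac12$, so that $\dgal{x_t,x_s}^C=-\lambda\,x_t\otimes x_s$. Only the middle term of \eqref{Eq:Trip} survives, and
\[
4\dgal{x_s,x_s,x_t}^C=-4\lambda^2\,\tau(x_s\otimes x_t\otimes x_s)=-x_s\otimes x_s\otimes x_t=T_{F_0}(x_s,x_s,x_t)\,.
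\]
This proves \eqref{Eq:Key}.

Now restrict to $C^f$. For $s=1,2$, we have $T_{E_s}=T_{y_sG_sx_s}$ there by \eqref{Eq:EG}. Replacing $G_s$ with $y_sG_sx_s$ in \eqref{Eq:T} only inserts $x_sy_s=e_0$ in the middle of each tensor factor, which changes nothing because $G_s=G_se_0$. Hence $T_{E_s}=T_{G_s}$ on $C^f$, and \eqref{Eq:Key} becomes
\[
4\dgal{-,-,-}^C=T_{F_0}+\sum_{s\geq3}T_{F_s}\qquad\text{on }C^f.
\]
This is the quasi-Poisson condition for $C^f$.

Finally, $F_0$ vanishes on $\mu C\mu$, so $G_2=-G_1$ there. The two terms of $\dgal{-,-}_{G_1G_2}$ in \eqref{Eq:biv} therefore cancel on $\mu C\mu$, which gives the last assertion. \qed

\subsection{Fusion for the moment map} \label{ss:pf2}

We prove Theorem \ref{ThmMom}. Put $\Psi_s=x_s\Phi_sy_s$ for $s=1,2$, so that $\theta(\Phi^f)=\Psi_1\Psi_2+\sum_{s\geq3}\Phi_s$. This element is invertible in $C^f$, because each $\Phi_s$ is invertible in $e_sAe_s$.

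The identity \eqref{Eq:PhiH} holds on all of $C$, as both of its sides kill $x_1$ and $x_2$. For $s\geq3$ we have $E_s=F_s$, so this is the required condition at $e_s$. For $s=1,2$, it gives $2x_sH_{\Phi_s}y_s=\Psi_sG_s+G_s\Psi_s$ on $C^f$, by \eqref{Eq:EG}. Next, \eqref{Eq:H} and $H_{y_s}=-y_sH_{x_s}y_s$ give $2H_{y_1}=-y_1G_2$ and $2H_{y_2}=y_2G_1$. Applying the derivation $H$ to $x_s\Phi_sy_s$, we obtain on $C^f$
\begin{align*}
2H_{\Psi_1}&=G_2\Psi_1+(\Psi_1G_1+G_1\Psi_1)-\Psi_1G_2=F_0\Psi_1+\Psi_1(G_1-G_2)\,,\\
2H_{\Psi_2}&=-G_1\Psi_2+(\Psi_2G_2+G_2\Psi_2)+\Psi_2G_1=\Psi_2F_0-(G_1-G_2)\Psi_2\,.
\end{align*}
Therefore
\[
2H_{\Psi_1\Psi_2}=2H_{\Psi_1}\Psi_2+2\Psi_1H_{\Psi_2}=F_0\,\Psi_1\Psi_2+\Psi_1\Psi_2\,F_0\,,
\]
which is the condition \eqref{Eq:PhiH} at $e_0$. \qed

\begin{rem}
The proofs do not need $A$ to be finitely generated, and the assumption on $\kk$ is only used to divide by $2$.
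\end{rem}

\section{Applications} \label{appli}

The algebra $C$ also makes it easy to write out the fusion term $\dgal{-,-}_{fus}=\dgal{-,-}^f-\dgal{-,-}_{ind}$. For $a\in A$, put $\hat a=(\epsilon+e_{12})\,a\,(\epsilon+e_{21})\in A^f$. Let $\omega(1,2)=1$, $\omega(2,1)=-1$, and $\omega(p,q)=0$ for all other pairs of indices.

\begin{prop} \label{PropFormula}
For $a\in e_pAe_q$ and $b\in e_rAe_s$,
\[
\{\!\!\{\hat a,\hat b\}\!\!\}_{fus}=\frac12\Big(\omega(p,s)\,\hat b\hat a\otimes e_1+\omega(q,r)\,e_1\otimes\hat a\hat b-\omega(p,r)\,\hat a\otimes\hat b-\omega(q,s)\,\hat b\otimes\hat a\Big).
\]
\end{prop}
\begin{proof}
With the convention $x_t=y_t=e_t$ for $t\geq3$, we have $\theta(\hat a)=x_pay_q$. For $t=1,2$, \eqref{Eq:G} gives $G_t(y_q)=\delta_{tq}\,y_q\otimes e_0$, hence
\[
G_t(\theta(\hat a))=\delta_{tq}\,\theta(\hat a)\otimes e_0-\delta_{tp}\,e_0\otimes\theta(\hat a)\,.
\]
It remains to substitute this, and the analogous expression for $b$, in \eqref{Eq:biv}.
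\end{proof}

This formula contains the sixteen identities of \cite[Lemma 2.19]{F1}. For instance, $p=q=1$ and $r=s=2$ give $\frac12(\hat b\hat a\otimes e_1+e_1\otimes\hat a\hat b-\hat a\otimes\hat b-\hat b\otimes\hat a)$. This is the bracket between the two factors in the free product of two double quasi-Poisson algebras, as in \cite[\S 3.1]{F1}.

\end{document}
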